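\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LS}{\textsf{LagScan}}
\newcommand{\LK}{\textsf{LagSKP}}
\newcommand{\LP}{\textsf{LagSSP}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Simple Parallel Algorithms for Non-Monotone\\ Submodular Maximization via Lagged Marginal Gains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cui, Han, Tang, Li, Zhiyuli and Li showed that a non-negative submodular function can be maximized under a knapsack constraint to within a factor $1/8-\epsilon$, either in $\OO(\log n)$ adaptive rounds or with nearly linear query complexity. We give a short, self-contained proof of this result. Our algorithm scans the elements once in random order, and judges the $t$-th element using only the decisions made before position $(1-\delta)t$. This lag makes the adaptivity logarithmic, and one change of variables shows that it costs only an $\OO(\delta)$ fraction of the value. The algorithm attains $\OO(\log n)$ rounds and $\OO(n\log n)$ queries simultaneously. The same lemma also yields the guarantees of Cui et al.\ for $k$-system and cardinality constraints.
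\end{abstract}

\section{Introduction}\label{sec:intro}

Many selection tasks, such as summarization and recommendation, ask for a feasible set that maximizes a submodular function. Greedy methods handle them well, but each greedy step waits for the previous one. Balkanski and Singer~\cite{BS18} measured this waiting by the \emph{adaptive complexity} (or adaptivity) of an algorithm, the number of rounds in which its queries can be issued.

We consider non-monotone objectives under a knapsack constraint (\textbf{SKP}), a $k$-system constraint (\textbf{SSP}) and a cardinality constraint (\textbf{SMC}). The main result of Cui et al.~\cite[Theorems 2 and 3]{Cui} is an expected ratio of $1/8-\epsilon$ for the SKP, with either of the two complexity bounds in Table~\ref{tb:rw}. They also obtain $(1-\epsilon)^5(\sqrt{k+1}+1)^{-2}$ for the SSP and $1/4-\epsilon$ for the SMC~\cite[Theorems 4 and 5]{Cui}.

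\medskip\noindent\textbf{Contributions.} We prove all of these guarantees using different and simpler algorithms. No external result is used in the proofs.
\begin{itemize}
\item For the SKP, \LK{} has ratio $1/8-\epsilon$ and uses $\OO(\epsilon^{-1}\log n)$ rounds and $\OO(\epsilon^{-1}n\log n)$ queries on every execution (Theorem~\ref{thm:skp}). It therefore meets both complexity bounds of~\cite{Cui} at once. The whole proof is in Sections~\ref{sec:pre}, \ref{sec:scan} and~\ref{sec:skp}.
\item For the SSP, \LP{} has ratio $(1-\epsilon)^3(k+2\sqrt{k}+2)^{-1}$ and, for fixed $\epsilon$, uses $\OO(\sqrt k\log^2n)$ rounds and $\OO(\sqrt k\,n\log n)$ queries (Theorem~\ref{thm:ssp}). For the SMC its ratio is $1/4-\epsilon$ (Theorem~\ref{thm:smc}).
\end{itemize}

\noindent\textbf{Challenges and Techniques.} Elements added in the same round can destroy each other's marginal gains, and can even make them negative. The proof in~\cite{Cui} controls this by searching for a safe batch in each iteration. The search needs two stopping rules, an iteration counter and a progress argument. Cheap elements must then be treated separately. The approximation analysis further uses a parallel algorithm for unconstrained maximization~\cite{CFK19}, an augmentation step, and independent repetitions with a case distinction on expected costs.

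We need none of these, because we never test whether a batch is safe. Instead we fix one element and the order of all the others. The marginal gain of that element is then a non-increasing function of its position, which is uniformly distributed. Shrinking the argument of a non-negative function by a factor $\lambda<1$ increases its integral over $(0,q]$ by a factor of at most $1/\lambda$. So the lagged gains overstate the true gains only slightly (Lemma~\ref{lm:lag}). This is the only probabilistic argument in the paper. The rest is a sequential threshold analysis that holds for every order.

Section~\ref{sec:rw} discusses earlier work and Section~\ref{sec:pre} fixes notation. Section~\ref{sec:alg} contains the algorithms and proofs, Section~\ref{sec:smc} treats the SMC, and Section~\ref{sec:con} concludes.

\begin{table}[t]
\centering\small
\caption{Guarantees for fixed $\epsilon$. Here $r$ is the largest size of a feasible set.}\label{tb:rw}
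\medskip
\begin{tabular}{lllll}
\toprule
Constraint & Reference & Ratio & Adaptivity & Queries\\
\midrule
Knapsack & \cite{Cui} & $1/8-\epsilon$ & $\OO(\log n)$ & $\OO(nr\log^2n)$\\
 & \cite{Cui} & $1/8-\epsilon$ & $\OO(\log n\log r)$ & $\OO(n\log^2n\log r)$\\
 & \cite{Tran} & $1/7-\epsilon$ & $\OO(\log n)$ & $\OO(nr\log^2n)$\\
 & Theorem~\ref{thm:skp} & $1/8-\epsilon$ & $\OO(\log n)$ & $\OO(n\log n)$\\
\midrule
$k$-System & \cite{Cui} & $(1-\epsilon)^5(\sqrt{k+1}+1)^{-2}$ & $\OO(\sqrt k\log^2n)$ & $\OO(\sqrt k\,nr\log^2n)$\\
 & \cite{Cui} & $(1-\epsilon)^5(\sqrt{k+1}+1)^{-2}$ & $\OO(\sqrt k\log^2n\log r)$ & $\OO(\sqrt k\,n\log^2n\log r)$\\
 & Theorem~\ref{thm:ssp} & $(1-\epsilon)^3(k+2\sqrt k+2)^{-1}$ & $\OO(\sqrt k\log^2n)$ & $\OO(\sqrt k\,n\log n)$\\
\bottomrule
\end{tabular}
\end{table}

\section{Related Work}\label{sec:rw}

\subsection{Algorithms for the SKP}
Ene, Nguyen and Vladu~\cite{ENV} reach $1/e-\epsilon$ in $\OO(\log^2n)$ rounds through the multilinear extension, which is expensive to evaluate. The combinatorial algorithms of Amanatidis et al.~\cite{Ama} and Cui et al.~\cite{Cui} both select a safe prefix of a random sequence, following the adaptive sequencing method of~\cite{BRS19}. Tran et al.~\cite{Tran} report the better ratio $1/7-\epsilon$, which we do not claim to match. Their analysis is built on top of~\cite{Cui}: it uses the batch procedure, its lemmas and the $1/8$-approximation itself, as well as~\cite{CFK19}.

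The sequential ideas in Section~\ref{sec:skp} are known. Guessed density thresholds appear in~\cite{BV14,MBK16}, and disjoint candidate solutions in~\cite{GRST10}. Growing two disjoint solutions together, and giving an element to the one that values it more, is the twin greedy method of Han et al.~\cite{Han20}. It is applied to knapsacks in~\cite{Sun,Pham}.

\subsection{Algorithms for the SSP}
Feldman, Harshaw and Karbasi~\cite{FHK} grow about $\sqrt k$ disjoint solutions simultaneously. Han et al.~\cite{Han21} obtain the ratio $(k+\sqrt k+\lceil\sqrt k\rceil+1)^{-1}$ with a sequential algorithm of this kind, and Lemma~\ref{lm:ssp} is a threshold form of their charging argument. The parallel algorithms in~\cite{Han21,Cui} instead accept or discard whole batches at random.

\subsection{Algorithms for the SMC and Related Problems}
We take our pruning step from Chen and Kuhnle~\cite{CK}: elements of negative gain stay in the set used for threshold tests and are removed from the output. Chen, Chen and Kuhnle~\cite{CCK} parallelize several disjoint solutions for the SMC, again through prefix selection, and reach $1/e-\epsilon$.

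Outside submodular maximization, the closest precedent for our schedule is the set cover algorithm of Dhulipala et al.~\cite{DDLM}, which uses geometrically increasing sampling rates with the randomness fixed in advance. Growing prefixes of a random order are also used for maximal independent sets~\cite{BFS12}, and gradients at points differing by a factor $1+\epsilon$ appear in the continuous analysis of~\cite{ENV}. To our knowledge, the lagged scan and Lemma~\ref{lm:lag} are new.

\section{Preliminaries}\label{sec:pre}

Let $\N$ be a set of $n\ge2$ elements. We write $[m]=\{1,\dots,m\}$, $X+u=X\cup\{u\}$ and $f(u\mid X)=f(X+u)-f(X)$. For a function $a$ on elements, $a(X)$ means $\sum_{u\in X}a(u)$.

\begin{definition}[Submodular Function]
A function $f\colon2^{\N}\to\mathbb{R}_{\ge0}$ is submodular if $f(X)+f(Y)\ge f(X\cup Y)+f(X\cap Y)$ for all $X,Y$. Equivalently, $f(u\mid X)\ge f(u\mid Y)$ whenever $X\subseteq Y$ and $u\notin Y$.
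\end{definition}

\begin{definition}[Constraints]
Let $\I\subseteq2^{\N}$ be non-empty and closed under taking subsets; its members are called feasible. It is a knapsack constraint if $\I=\{X\colon c(X)\le B\}$ for costs $c(u)>0$ and a budget $B>0$. It is a $k$-system ($k\ge1$) if, for every $Y\subseteq\N$, the sizes of the maximal feasible subsets of $Y$ differ by a factor of at most $k$. For $k$-systems we put $c\equiv1$.
\end{definition}

Let $O\in\I$ maximize $f$, and let $\OPT=f(O)$. After deleting useless elements, we may assume that all singletons are feasible. Let $X^*$ be a best set with at most one element, and let $M=f(X^*)$. Submodularity and non-negativity give
\begin{align}
&f(u\mid X)\le M,\qquad M\le\OPT\le nM,\label{eq:M}\\
&f(O\cup X)\le f(X)+\sum\nolimits_{u\in O\setminus X}f(u\mid X),\label{eq:union}\\
&\sum\nolimits_{i=1}^{\ell}f(O\cup A_i)\ge(\ell-1)\OPT\quad\text{for pairwise disjoint }A_1,\dots,A_\ell.\label{eq:disjoint}
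\end{align}
To get~\eqref{eq:disjoint}, apply $\ell-1$ times the inequality $f(O\cup X)+f(O\cup Y)\ge f(O\cup X\cup Y)+f(O)$, valid for disjoint $X,Y$. If $M=0$ then every feasible set is optimal, so we assume $M>0$.

The queries to $f$ in one round may depend only on answers from earlier rounds. As in~\cite{Cui}, both complexity measures count only queries to $f$. Feasibility tests are not counted, and our algorithms perform them sequentially between rounds.

\section{Approximation Algorithms}\label{sec:alg}

Both algorithms rest on one procedure, \LS. We analyze it in Section~\ref{sec:scan} and apply it in Sections~\ref{sec:skp} and~\ref{sec:ssp}.

\subsection{The LagScan Procedure}\label{sec:scan}

\LS{} (Algorithm~\ref{alg:scan}) extends disjoint feasible sets $A_1,\dots,A_\ell$ by scanning the unused elements $u_1,\dots,u_m$ in random order. For real $x>0$, let $A_i(x)$ consist of the contents of $A_i$ at the start of the call, together with the elements $u_s$ with $s<x$ that were added to $A_i$. Thus $A_i(t)$ is the current set when $u_t$ is scanned, and $A_i(\lambda t)$ is an older version of it. We call $f(u_t\mid A_i(\lambda t))$ the \emph{lagged gain} of $u_t$ for $i$. By submodularity, it is at least the marginal gain of $u_t$ with respect to any later version of $A_i$ not containing $u_t$.

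\begin{algorithm}[ht]
\caption{$\LS(\rho,\eta,A_1,\dots,A_\ell)$}\label{alg:scan}
\KwIn{threshold $\rho>0$, precision $\eta\in(0,1)$, disjoint feasible sets $A_1,\dots,A_\ell$}
$\lambda\gets1-\eta/\ell$\;
order $\N\setminus(A_1\cup\dots\cup A_\ell)$ uniformly at random as $u_1,\dots,u_m$\;
\For{$t\gets1$ \KwTo $m$}{
 call $i\in[\ell]$ \emph{open} if $A_i(t)+u_t\in\I$ and $f(u_t\mid A_i(\lambda t))\ge\rho\,c(u_t)$\;
 \If{some index is open}{
  let $i$ be the open index with the largest lagged gain (the smallest such index if tied)\;
  $A_i\gets A_i+u_t$;\quad $\sigma(u_t)\gets f(u_t\mid A_i(\lambda t))$\;
 }
}
\end{algorithm}

A \emph{run} starts from $\ell$ empty sets, makes a fixed sequence of calls to \LS{} with the same $\eta$, and then \emph{prunes} the sets as follows. For $u\in A_i$, let $A_i^{<u}$ be the set of elements added to $A_i$ before $u$, and let $\gamma(u)=\max\{0,f(u\mid A_i^{<u})\}$. Note that $0\le\gamma(u)\le\sigma(u)$. The pruned set is $S_i=\{u\in A_i\colon\gamma(u)>0\}$, which is feasible. Define
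\[
W_i=f(\emptyset)+\sigma(A_i),\qquad D_i=\sigma(A_i)-\gamma(A_i)\ge0,\qquad W=\sum\nolimits_iW_i,\qquad D=\sum\nolimits_iD_i .
\]
So $W_i$ is the value that $A_i$ appears to have, and $D_i$ is the error caused by the lag.

\begin{lemma}\label{lm:prune}
In every run, $f(A_i)\le W_i\le f(S_i)+D_i$ for all $i\in[\ell]$.
\end{lemma}
\begin{proof}
Telescoping gives $f(A_i)=f(\emptyset)+\sum_{u\in A_i}f(u\mid A_i^{<u})\le W_i$. Telescoping and submodularity give $f(S_i)\ge f(\emptyset)+\sum_{u\in S_i}f(u\mid A_i^{<u})=f(\emptyset)+\gamma(A_i)=W_i-D_i$.
\end{proof}

The key lemma says that the error is small.

\begin{lemma}\label{lm:lag}
In every run, $\E[D]\le\eta\,\E[W]$.
\end{lemma}
\begin{proof}
Consider one call, and condition on everything before it. Fix one of the $m$ scanned elements, $u$, and condition also on the relative order of the others. The position $t$ of $u$ is still uniform on $[m]$. Let $\sigma_t$ and $\gamma_t$ be the values of $\sigma(u)$ and $\gamma(u)$ when $u$ is in position $t$, both taken as $0$ if this call does not add $u$. It suffices to show that
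\begin{equation}\label{eq:goal}
\sum\nolimits_{t=1}^m(\sigma_t-\gamma_t)\le\eta\sum\nolimits_{t=1}^m\sigma_t .
\end{equation}
Indeed, dividing by $m$, taking expectations, and summing over all elements and calls then gives $\E[D]\le\eta\,\E[\sum_i\sigma(A_i)]\le\eta\,\E[W]$.

Let $A_i(x)$, for $0<x\le m$, refer to the execution in which $u$ comes last. Moving $u$ to position $t$ changes nothing at positions $1,\dots,t-1$. So in every position $t$, the element $u$ is tested against these same sets $A_i(t)$ and $A_i(\lambda t)$. The sets grow with $x$, and this has two consequences:
\begin{itemize}
\item the function $h_i(x)=\max\{0,f(u\mid A_i(x))\}$ is non-increasing, and it is constant on each interval $(t-1,t]$;
\item the positions at which $i$ is open for $u$ form an initial segment $[m_i]$, possibly empty.
\end{itemize}
The first consequence gives
\begin{equation}\label{eq:scale}
\sum_{t=1}^{m_i}h_i(t)=\int_0^{m_i}h_i(x)\,dx\ \ge\ \int_0^{\lambda m_i}h_i(x)\,dx=\lambda\int_0^{m_i}h_i(\lambda x)\,dx\ \ge\ \lambda\sum_{t=1}^{m_i}h_i(\lambda t).
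\end{equation}
If $u$ joins $A_i$ at position $t$, then $t\le m_i$ and $\sigma_t-\gamma_t=h_i(\lambda t)-h_i(t)$. All differences $h_i(\lambda t)-h_i(t)$ are non-negative. Moreover, $h_i(\lambda t)\le\sigma_t$ for every $i$ and every $t\le m_i$, because $\sigma_t$ is the largest lagged gain of an open index. Hence, by~\eqref{eq:scale},
\[
\sum_{t=1}^m(\sigma_t-\gamma_t)\le\sum_{i=1}^{\ell}\sum_{t=1}^{m_i}\bigl(h_i(\lambda t)-h_i(t)\bigr)\le(1-\lambda)\sum_{i=1}^{\ell}\sum_{t=1}^{m_i}h_i(\lambda t)\le\ell(1-\lambda)\sum_{t=1}^m\sigma_t .
\]
Since $\ell(1-\lambda)=\eta$, this is~\eqref{eq:goal}.
\end{proof}

\begin{lemma}\label{lm:cost}
A call to \LS{} takes $\OO(\ell\eta^{-1}\log n)$ rounds and $\OO(\ell n)$ queries. Pruning takes one round and at most $n+\ell$ queries.
\end{lemma}
\begin{proof}
In round $j=0,1,2,\dots$, query the lagged gains for all positions $t$ with $\lambda^{1-j}<t\le\lambda^{-j}$, and then make the decisions for these positions in order. The queries depend only on positions $s<\lambda t\le\lambda^{1-j}$, which were decided in earlier rounds. Each position needs at most $2\ell$ queries. The scan is over once $j\ge\ell\eta^{-1}\ln n$, as $\lambda^{-j}\ge e^{j\eta/\ell}$. For pruning, query all prefixes of all the sets $A_i$ at once.
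\end{proof}

\subsection{The Algorithm for the SKP}\label{sec:skp}

\LK{} (Algorithm~\ref{alg:skp}) guesses $\OPT$, and for each guess $\Gamma$ makes a single scan with two sets.

\begin{algorithm}[ht]
\caption{$\LK(\epsilon)$}\label{alg:skp}
find $X^*$ and $M$;\quad $Z\gets\{(1-\epsilon)^{-j}M\colon j=0,1,2,\dots\}\cap[M,nM]$\;
\ForEach{$\Gamma\in Z$ in parallel}{
 $A_1,A_2\gets\emptyset$;\quad $\LS(\Gamma/(4B),\,\epsilon/4,\,A_1,A_2)$\;
 prune $A_1,A_2$ to $S_1,S_2$\;
}
\Return{the best set $S$ among $X^*$ and all the pruned sets}\;
\end{algorithm}

\begin{lemma}\label{lm:skp}
If $\Gamma\le\OPT$, then the run for $\Gamma$ satisfies $\max\{W_1,W_2,M\}\ge\Gamma/8$, whatever the order of the elements.
\end{lemma}
\begin{proof}
Suppose that $W_1,W_2,M<\Gamma/8$, and let $\rho=\Gamma/(4B)$. Fix $i\in\{1,2\}$ and $u\in O\setminus A_i$. Let $g$ be the lagged gain of $u$ for $i$, so that $f(u\mid A_i)\le g$.

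Assume that $g\ge\rho\,c(u)$. Every $v\in A_i$ has $\rho\,c(v)\le\sigma(v)$, and $g\le M$ by~\eqref{eq:M}. So
\[
\rho\,c(A_i+u)\le W_i+M<\Gamma/4=\rho B .
\]
Thus $i$ was open for $u$. As $u\notin A_i$, the element $u$ joined the other set $A_{3-i}$, with $\sigma(u)\ge g$.

Hence each $u\in O\setminus A_i$ either has $f(u\mid A_i)<\rho\,c(u)$, or lies in $A_{3-i}$ and has $f(u\mid A_i)\le\sigma(u)$. By~\eqref{eq:union} and Lemma~\ref{lm:prune},
\[
f(O\cup A_i)\le W_i+\rho B+W_{3-i}<\Gamma/2 .
\]
Adding this for $i=1,2$ and using~\eqref{eq:disjoint} gives $\OPT<\Gamma$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:skp}
For the non-monotone SKP and any $\epsilon\in(0,1)$, \LK{} returns a feasible set $S$ with $\E[f(S)]\ge(1/8-\epsilon)\OPT$. It always uses $\OO(\epsilon^{-1}\log n)$ rounds and $\OO(\epsilon^{-1}n\log n)$ queries.
\end{theorem}
\begin{proof}
By~\eqref{eq:M}, some $\Gamma\in Z$ satisfies $(1-\epsilon)\OPT\le\Gamma\le\OPT$. Consider its run. Lemmas~\ref{lm:prune} and~\ref{lm:skp} give
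\[
f(S)+D\ge\max\{W_1,W_2,M\}\ge(1-\epsilon)\OPT/8 .
\]
Since $S_1$ and $S_2$ are feasible, Lemma~\ref{lm:prune} also gives $W\le2\,\OPT+D$. So by Lemma~\ref{lm:lag}, $\E[D]\le\frac{\epsilon}{4}(2\,\OPT+\E[D])$, and hence $\E[D]\le\frac{2\epsilon}{3}\OPT$. Therefore
\[
\E[f(S)]\ge\Bigl(\frac{1-\epsilon}{8}-\frac{2\epsilon}{3}\Bigr)\OPT\ge\Bigl(\frac18-\epsilon\Bigr)\OPT .
\]
The complexity follows from Lemma~\ref{lm:cost} and $|Z|\le1+\epsilon^{-1}\ln n$. Finding $X^*$ and comparing the candidates take one further round each.
\end{proof}

\subsection{The Algorithm for the SSP}\label{sec:ssp}

\LP{} (Algorithm~\ref{alg:ssp}) consists of a single run, with $\lceil\sqrt k\rceil+1$ sets and decreasing thresholds.

\begin{algorithm}[ht]
\caption{$\LP(\epsilon)$}\label{alg:ssp}
find $M$;\quad $\ell\gets\lceil\sqrt k\rceil+1$;\quad $J\gets\lceil\epsilon^{-1}\ln(2n/\epsilon)\rceil$;\quad $A_1,\dots,A_\ell\gets\emptyset$\;
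\For{$j\gets0$ \KwTo $J$}{
 $\rho_j\gets(1-\epsilon)^jM$;\quad $\LS(\rho_j,\epsilon,A_1,\dots,A_\ell)$\;
}
prune $A_1,\dots,A_\ell$ to $S_1,\dots,S_\ell$\;
\Return{the best set $S$ among $S_1,\dots,S_\ell$}\;
\end{algorithm}

\begin{lemma}\label{lm:ssp}
Whatever the orders of the elements, $(k+\ell-1)W\ge(1-\epsilon)^2(\ell-1)\OPT$.
\end{lemma}
\begin{proof}
Let $A_i^j$ be the set $A_i$ after call $j$, and let $A^j=\bigcup_iA_i^j$. For $y>0$, let $P(y)$ count the pairs $(i,u)$ with $u\in O\setminus A_i$ and $f(u\mid A_i)\ge y$. We first bound $P(\rho_j)$.

Let $Y_i=\{u\colon A_i^j+u\notin\I\}$. Then $A_i^j$ is a maximal feasible subset of $A_i^j\cup Y_i$. The feasible set $O\cap(A_i^j\cup Y_i)$ extends to another maximal one, so
\[
|O\cap Y_i|\le k|A_i^j|-|O\cap A_i^j| .
\]
Suppose that $(i,u)$ is counted by $P(\rho_j)$ and that $u\notin A^j$. Then call $j$ scanned and rejected $u$, although its lagged gain for $i$ was at least $\rho_j$. So the feasibility test failed, and $u\in Y_i$. Thus every counted pair has $u\in A^j\setminus A_i^j$ or $u\in Y_i$. As $\ell\ge2$, we get
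\[
P(\rho_j)\le\sum_{i=1}^{\ell}\bigl(|O\cap A^j|-2|O\cap A_i^j|+k|A_i^j|\bigr)=(\ell-2)|O\cap A^j|+k|A^j|\le(k+\ell-2)|A^j| .
\]

For $y\in[\rho_J,M]$, choose $j$ with $(1-\epsilon)y\le\rho_j\le y$. Every $v\in A^j$ has $\sigma(v)\ge\rho_j$, so
\[
P(y)\le P(\rho_j)\le(k+\ell-2)\,\bigl|\{v\in A^J\colon\sigma(v)\ge(1-\epsilon)y\}\bigr| .
\]
Also $P(y)=0$ for $y>M$, and $P(y)\le\ell n$ for all $y$. By~\eqref{eq:disjoint}, \eqref{eq:union} and Lemma~\ref{lm:prune},
\[
(\ell-1)\OPT\le\sum_{i=1}^{\ell}f(O\cup A_i)\le W+\int_0^\infty P(y)\,dy\le W+\ell n\rho_J+\frac{k+\ell-2}{1-\epsilon}\,W .
\]
Finally, $\ell n\rho_J\le\ell\epsilon M/2\le\epsilon(\ell-1)\OPT$ by the choice of $J$. Rearranging proves the lemma.
\end{proof}

\begin{theorem}\label{thm:ssp}
For the non-monotone SSP and any $\epsilon\in(0,1)$, \LP{} returns a feasible set $S$ with
\[
\E[f(S)]\ge\frac{(1-\epsilon)^3\,\OPT}{k+2\sqrt k+2}\ge\frac{(1-\epsilon)^5\,\OPT}{(\sqrt{k+1}+1)^2}.
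\]
It always uses $\OO(\sqrt k\,\epsilon^{-2}\log n\log\frac n\epsilon)$ rounds and $\OO(\sqrt k\,\epsilon^{-1}n\log\frac n\epsilon)$ queries.
\end{theorem}
\begin{proof}
Lemmas~\ref{lm:prune} and~\ref{lm:lag} give $\ell\,\E[f(S)]\ge\E[W-D]\ge(1-\epsilon)\E[W]$. Put $q=\ell-1=\lceil\sqrt k\rceil$. By Lemma~\ref{lm:ssp},
\begin{equation}\label{eq:ratio}
\E[f(S)]\ge\frac{(1-\epsilon)^3\,q}{(q+1)(k+q)}\,\OPT=\frac{(1-\epsilon)^3\,\OPT}{k+1+q+k/q}.
\end{equation}
Since $q\le\sqrt k+1$ and $k/q\le\sqrt k$, the denominator is at most $k+2\sqrt k+2\le(\sqrt{k+1}+1)^2$. The complexity follows by applying Lemma~\ref{lm:cost} to the $J+1$ calls.
\end{proof}

\section{Extensions for Cardinality Constraint}\label{sec:smc}

A cardinality constraint is a $1$-system, and no separate analysis is needed for it.

\begin{theorem}\label{thm:smc}
For the non-monotone SMC, and more generally for any $1$-system, \LP{} returns a feasible set $S$ with $\E[f(S)]\ge(1/4-\epsilon)\OPT$, within the complexity bounds of Theorem~\ref{thm:ssp} for $k=1$.
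\end{theorem}
\begin{proof}
For $k=q=1$, the ratio in~\eqref{eq:ratio} is $(1-\epsilon)^3/4\ge1/4-\epsilon$.
\end{proof}

\section{Conclusions}\label{sec:con}

In a random order, a threshold algorithm loses little by ignoring the most recent small fraction of its own decisions. This fact (Lemma~\ref{lm:lag}), combined with sequential arguments, gives the knapsack, $k$-system and cardinality guarantees of Cui et al.~\cite{Cui}, with no more rounds and with fewer queries. Our results are theoretical, and we have not evaluated the algorithms experimentally.

\begin{thebibliography}{99}\small

\bibitem{Ama} G.~Amanatidis, F.~Fusco, P.~Lazos, S.~Leonardi, A.~Marchetti-Spaccamela and R.~Reiffenh\"auser. Submodular maximization subject to a knapsack constraint: Combinatorial algorithms with near-optimal adaptive complexity. \emph{Theoretical Computer Science} 1060:115629, 2026. arXiv:2102.08327.

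\bibitem{BV14} A.~Badanidiyuru and J.~Vondr\'ak. Fast algorithms for maximizing submodular functions. \emph{SODA}, 2014.

\bibitem{BRS19} E.~Balkanski, A.~Rubinstein and Y.~Singer. An optimal approximation for submodular maximization under a matroid constraint in the adaptive complexity model. \emph{STOC}, 2019.

\bibitem{BS18} E.~Balkanski and Y.~Singer. The adaptive complexity of maximizing a submodular function. \emph{STOC}, 2018.

\bibitem{BFS12} G.~Blelloch, J.~Fineman and J.~Shun. Greedy sequential maximal independent set and matching are parallel on average. \emph{SPAA}, 2012.

\bibitem{CFK19} L.~Chen, M.~Feldman and A.~Karbasi. Unconstrained submodular maximization with constant adaptive complexity. \emph{STOC}, 2019.

\bibitem{CCK} Y.~Chen, W.~Chen and A.~Kuhnle. Breaking barriers: Combinatorial algorithms for non-monotone submodular maximization with sublinear adaptivity and $1/e$ approximation. \emph{ICML}, 2025. arXiv:2502.07062.

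\bibitem{CK} Y.~Chen and A.~Kuhnle. Practical and parallelizable algorithms for non-monotone submodular maximization with size constraint. \emph{JAIR}, 2024. arXiv:2009.01947.

\bibitem{Cui} S.~Cui, K.~Han, J.~Tang, X.~Li, A.~Zhiyuli and H.~Li. Practical parallel algorithms for non-monotone submodular maximization. arXiv:2308.10656.

\bibitem{DDLM} L.~Dhulipala, M.~Dinitz, J.~\L\k{a}cki and S.~Mitrovi\'c. Parallel set cover and hypergraph matching via uniform random sampling. arXiv:2408.13362, 2024.

\bibitem{ENV} A.~Ene, H.~L.~Nguyen and A.~Vladu. Submodular maximization with matroid and packing constraints in parallel. \emph{STOC}, 2019.

\bibitem{FHK} M.~Feldman, C.~Harshaw and A.~Karbasi. How do you want your greedy: Simultaneous or repeated? \emph{JMLR}, 2023.

\bibitem{GRST10} A.~Gupta, A.~Roth, G.~Schoenebeck and K.~Talwar. Constrained non-monotone submodular maximization: Offline and secretary algorithms. \emph{WINE}, 2010.

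\bibitem{Han20} K.~Han, Z.~Cao, S.~Cui and B.~Wu. Deterministic approximation for submodular maximization over a matroid in nearly linear time. \emph{NeurIPS}, 2020.

\bibitem{Han21} K.~Han, S.~Cui, T.~Zhu, J.~Tang, B.~Wu and H.~Huang. The power of randomization: Efficient and effective algorithms for constrained submodular maximization. arXiv:2106.07116, 2021.

\bibitem{MBK16} B.~Mirzasoleiman, A.~Badanidiyuru and A.~Karbasi. Fast constrained submodular maximization: Personalized data summarization. \emph{ICML}, 2016.

\bibitem{Pham} C.~V.~Pham, T.~D.~Tran, D.~T.~K.~Ha and M.~T.~Thai. Linear query approximation algorithms for non-monotone submodular maximization under knapsack constraint. \emph{IJCAI}, 2023. arXiv:2305.10292.

\bibitem{Sun} X.~Sun, J.~Zhang, S.~Zhang and Z.~Zhang. Improved deterministic algorithms for non-monotone submodular maximization. arXiv:2208.14388, 2022.

\bibitem{Tran} T.~D.~Tran, C.~V.~Pham, D.~T.~K.~Ha and P.~N.~H.~Pham. Improved parallel algorithm for non-monotone submodular maximization under knapsack constraint. \emph{IJCAI}, pages 1961--1969, 2024. arXiv:2409.04415.

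\end{thebibliography}

\end{document}
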